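\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of #1.\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\oN}{\overline{N}}
\newcommand{\oJ}{\overline{J}}

\begin{document}
\title{Sharp growth rates of solutions of super-fast diffusion equations\\
with general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the equation $u_t=u^p\Delta u$ in $\R^n$ with $p\ge1$, which for $p>1$ is equivalent to super-fast diffusion. For all positive, bounded and continuous initial data we determine every $L^q$ norm of the minimal solution at every time, up to factors depending only on $q$. The formula involves the torsion functions of the level sets of a maximal function of the data. We also remove the loss in the exponents of the decay estimates of Fila and Winkler, find the best constants for data in weak Lebesgue spaces, and obtain exact asymptotics for algebraically and exponentially decaying data.
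\end{abstract}

\section{Introduction}
Solvability and large time behaviour in the Cauchy problem
\begin{equation}\label{fast}
 v_t=\nabla\cdot(v^{m-1}\nabla v)\quad\mbox{in }\R^n\times(0,\infty),\qquad v(\cdot,0)=v_0,
\end{equation}
with $m<0$ are governed by the size of $v_0$ near spatial infinity. Rapidly decaying data may admit no solution at all, while data which are bounded away from zero give rise to global solutions (\cite{DP}, \cite{Vbook}; for bounded domains see the recent work \cite{JTXZ}). If $v_0$ is unbounded, mass can be drawn in from infinity, and the question is how fast this makes the solution grow. In terms of $u:=v^m$ and $p:=(m-1)/m>1$, it is a question about decay in
\begin{equation}\label{0}
 u_t=u^p\Delta u\quad\mbox{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=u_0.
\end{equation}
We include the case $p=1$, which arises for instance in replicator dynamics (\cite{LW}). Throughout the paper we assume that
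\begin{equation}\label{init}
 n\ge1,\qquad p\ge1,\qquad 0<u_0\in C^0(\R^n)\cap L^\infty(\R^n),
\end{equation}
and $u$ denotes the minimal positive classical solution of (\ref{0}), which exists globally by \cite[Proposition 1.1]{FW1}. We write $\|\cdot\|_q$ for the (quasi-)norm in $L^q(\R^n)$ and $\omega_n$ for the volume of the unit ball.

Fila and Winkler \cite[Theorem 1.2]{FW1} proved that if $u_0\in L^{q_0}(\R^n)$ for some $q_0>0$, then with
\[
 \nu:=\frac{n}{np+2q_0},\qquad \nu_q:=\Big(1-\frac{q_0}{q}\Big)\nu
\]
one has
\begin{equation}\label{old1}
 \|u(\cdot,t)\|_q\le C(q)t^{-\nu_q}\quad(q_0<q<\infty),\qquad
 \|u(\cdot,t)\|_\infty\le C(\delta)t^{-\nu+\delta}\quad(\delta>0).
\end{equation}
For $p>1$ they also found the decay order for data comparable to $(1+|x|)^{-\gamma}$. In \cite{FW2} they showed, as an application of a new Gagliardo--Nirenberg-type inequality, that data comparable to $e^{-a|x|^b}$ lead to
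\begin{equation}\label{old2}
 ct^{-\frac1p}(\ln t)^{\frac{2}{pb}}\le\|u(\cdot,t)\|_\infty\le C(\delta)t^{-\frac1p}(\ln t)^{\frac2{pb}+\delta}
\end{equation}
for large $t$, again with an arbitrarily small loss $\delta>0$. Winkler proved that the divergence of $t^{1/p}\|u(\cdot,t)\|_\infty$ can be arbitrarily slow (\cite{W1}), and that the decay can oscillate between very different rates (\cite{W2}). A complete answer must therefore be a formula in terms of $u_0$, rather than a list of rates. We give such a formula here.

\medskip\noindent
{\bf Main results: Decay estimates for (\ref{0}).}\quad
Let $\Phi(s):=\int_1^s\sigma^{-p}d\sigma$ for $s>0$, so that (\ref{0}) reads $\Phi(u)_t=\Delta u$. Let $\D$ be the family of bounded open sets with smooth boundary. For $D\in\D$ and $f\in C^0(\overline D)$, let $G_Df$ be the solution of $-\Delta\psi=f$ in $D$, $\psi=0$ on $\partial D$, extended by zero. The torsion function of $D$ is $T_D:=G_D1$, and that of an arbitrary open set $\Omega$ is $T_\Omega:=\sup\{T_D: D\in\D,\ \overline D\subset\Omega\}$, with values in $[0,\infty]$. We introduce the maximal function
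\[
 Mu_0(x):=\sup_{x\in D\in\D}\ \Phi^{-1}\bigg(\frac{G_D\Phi(u_0)(x)}{T_D(x)}\bigg).
\]
The quantity under the supremum is the power mean of order $1-p$ of $u_0$ (the geometric mean if $p=1$), weighted by the Green function of $D$. Finally, we put
\begin{equation}\label{rho}
 \Omega_s:=\{Mu_0>s\},\qquad T_s:=T_{\Omega_s},\qquad
 \rho(x,t):=\sup\big\{s>0:\ T_s(x)>ts^p\big\}.
\end{equation}
Thus $\rho$ is obtained from $u_0$ by solving linear Poisson problems only. It determines the size of $u$ without any assumption on symmetry, integrability or decay.

\begin{theo}\label{T1}
Assume (\ref{init}). Then $u\le(1+e)\rho$ in $\R^n\times(0,\infty)$, and
\begin{equation}\label{main}
 e^{-1-\frac1q}\,\|\rho(\cdot,t)\|_q\le\|u(\cdot,t)\|_q\le(1+e)\,\|\rho(\cdot,t)\|_q
 \qquad\mbox{for all $t>0$ and }q\in(0,\infty].
\end{equation}
\end{theo}

For $q=\infty$ the quantity which occurs here is
\begin{equation}\label{rhosup}
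 \|\rho(\cdot,t)\|_\infty=\sup\{s>0:\|T_s\|_\infty>ts^p\}.
\end{equation}
In particular, $u(\cdot,t)\to0$ uniformly if and only if every $T_s$ is bounded. For $\gamma>0$, we have $\|u(\cdot,t)\|_\infty=O(t^{-\gamma/(p\gamma+2)})$ as $t\to\infty$ if and only if $\|T_s\|_\infty=O(s^{-2/\gamma})$ as $s\to0$.

For particular classes of data we can also identify the constants. This requires self-similar solutions. For $p>1$ these were found in \cite{FW1}, with two-sided bounds for their tails; for $p=1$ compare the similarity solutions of the replicator equation in \cite{PS}. We show that they have exact power tails and are attracting.

\begin{theo}\label{T2}
Let $p\ge1$, $\gamma>0$, $\beta:=\frac1{p\gamma+2}$ and $\alpha:=\gamma\beta$. The problem
\begin{equation}\label{ode}
 F^p\Big(F''+\frac{n-1}{\xi}F'\Big)+\beta\xi F'+\alpha F=0\quad(\xi>0),\qquad F'(0)=0,\qquad\lim_{\xi\to\infty}\xi^\gamma F(\xi)=1
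\end{equation}
has a unique positive solution $F=F_\gamma\in C^2([0,\infty))$. If (\ref{init}) holds and $|x|^\gamma u_0(x)\to a\in(0,\infty)$ as $|x|\to\infty$, then for every $q\in(\frac n\gamma,\infty]$,
\[
 t^\alpha u(t^\beta\,\cdot\,,t)\to a^{2\beta}F\big(a^{-p\beta}|\cdot|\big)\quad\mbox{in }L^q(\R^n)\qquad\mbox{as }t\to\infty.
\]
\end{theo}

The next result gives (\ref{old1}) with $\delta=0$, under a weaker hypothesis and with the best constant.

\begin{theo}\label{T3}
Assume (\ref{init}), and let $0<q_0<q\le\infty$.

(i) If $a:=\sup_{s>0}s\,\big(|\{u_0>s\}|/\omega_n\big)^{1/q_0}$ is finite, then
\begin{equation}\label{best}
 \|u(\cdot,t)\|_q\le\big\|F_{n/q_0}(|\cdot|)\big\|_q\;a^{1-p\nu_q}\,t^{-\nu_q}\qquad\mbox{for all }t>0,
\end{equation}
and the constant $\|F_{n/q_0}(|\cdot|)\|_q$ cannot be replaced by a smaller one.

(ii) If $u_0\in L^{q_0}(\R^n)$, then (\ref{best}) holds with $a\le\omega_n^{-1/q_0}\|u_0\|_{q_0}$, and moreover $t^{\nu_q}\|u(\cdot,t)\|_q\to0$ as $t\to\infty$.

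(iii) For every positive function $\kappa$ with $\kappa(t)\to0$ as $t\to\infty$ there is $u_0\in L^{q_0}(\R^n)$ satisfying (\ref{init}) such that $\limsup_{t\to\infty}t^{\nu_q}\|u(\cdot,t)\|_q/\kappa(t)=\infty$.
\end{theo}

With $q_0=n/\gamma$, part (i) also extends \cite[Theorem 1.6 (ii)]{FW1} to $p=1$.

If $u_0$ is radial and nonincreasing, Theorem~\ref{T1} becomes elementary to evaluate. Put
\begin{equation}\label{mu}
 \mu(r):=\Phi^{-1}\bigg(\frac1{|B_r|}\int_{B_r}\Phi(u_0)\bigg),\qquad\mu(0):=u_0(0),
\end{equation}
where $B_r:=\{|x|<r\}$, and let $\ell(t)$ be the unique positive solution of
\begin{equation}\label{ell}
 \ell^2=2nt\,\mu(\ell)^p.
\end{equation}
Let $w\in C^0(\overline B_1)\cap C^2(B_1)$ be the unique positive solution of $-\Delta w=\frac1pw^{1-p}$ in $B_1$ with $w=0$ on $\partial B_1$ (see \cite[Lemma 4.2]{FW1}), extended by zero. It is radial and maximal at the origin.

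\begin{theo}\label{T4}
Assume (\ref{init}), and let $u_0$ be radial and nonincreasing.

(i) For all $t>0$,
\[
 e^{-1}\mu(\ell(t))\le\|u(\cdot,t)\|_\infty\le(1+e)\,\mu(\ell(t)).
\]
For $q\in(0,\infty)$, $\|u(\cdot,t)\|_q$ lies between two positive multiples of $\|\min\{\mu(|\cdot|),\mu(\ell(t))\}\|_q$, with factors depending only on $n$ and $q$.

(ii) If $\mu(\lambda r)/\mu(r)\to0$ as $r\to\infty$ for every $\lambda>1$, then
\[
 t^{\frac1p}\ell(t)^{-\frac2p}\,u(\ell(t)y,t)\to w(y)\quad\mbox{uniformly in }y\in\R^n\qquad\mbox{as }t\to\infty.
\]
\end{theo}

As a consequence, the two bounds in (\ref{old2}) can be replaced by a limit.

\begin{cor}\label{C5}
Assume (\ref{init}), and suppose that $|x|^{-b}\ln u_0(x)\to-a$ as $|x|\to\infty$ with some $a,b>0$. Then
\[
 \lim_{t\to\infty}t^{\frac1p}(\ln t)^{-\frac2{pb}}\|u(\cdot,t)\|_\infty=
 \begin{cases}
 w(0)\,(pa)^{-\frac2{pb}}&\mbox{if }p>1,\\[1mm]
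 \frac1{2n}\big(\frac{n+b}{na}\big)^{\frac2b}&\mbox{if }p=1.
 \end{cases}
\]
\end{cor}

\noindent
{\bf Main results: Growth estimates for (\ref{fast}).}\quad
For the maximal solution $v=u^{1/m}$ of (\ref{fast}), Theorem~\ref{T1} can be put in the form of a single min-max formula.

\begin{theo}\label{T6}
Let $m<0$ and $v_0\in C^0(\R^n)$ with $\inf v_0>0$, and set
\[
 \Lambda(x,t):=\inf_{x\in D\in\D}\max\bigg\{\frac{G_Dv_0(x)}{T_D(x)},\ \Big(\frac{t}{T_D(x)}\Big)^{\frac1{1-m}}\bigg\}.
\]
Then for all $t>0$ the maximal solution of (\ref{fast}) satisfies
\[
 (1+e)^{-\frac1{|m|}}\inf_{x\in\R^n}\Lambda(x,t)\le\inf_{x\in\R^n}v(x,t)\le2e^{\frac1{|m|}}\inf_{x\in\R^n}\Lambda(x,t).
\]
\end{theo}

The other results translate directly. For example, $v_0^m\in L^{q_0}(\R^n)$ implies that $\inf v(\cdot,t)$ grows faster than any multiple of $t^{1/(1-m-2q_0m/n)}$. If $|x|^{-\theta}v_0(x)\to b\in(0,\infty)$ with $\theta>0$, then with $\beta=1/((1-m)\theta+2)$ we have $t^{-\theta\beta}\inf v(\cdot,t)\to b^{2\beta}F_{|m|\theta}(0)^{1/m}$.

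\begin{rem}
{\rm We do not claim that the numerical constants in (\ref{main}) are optimal, or that the lower bound holds pointwise. The constant in (\ref{best}) is the best one for the weak norm $a$. We do not determine the best constant when $a$ is replaced by $\|u_0\|_{q_0}$.}
\end{rem}

The proof of Theorem~\ref{T1} compares the time integral of $u$ with the solutions of a family of obstacle problems. Integration in time is the classical device of Baiocchi and Duvaut (see \cite{F}). Obstacle problems of this kind are known from the mesa limit of the porous medium equation (\cite{CF}) and from partial balayage (\cite{GS}), and the lower bound resembles the proof of Hopf's maximal ergodic lemma. The route to the best constant, through symmetrization and a self-similar solution, is the one used by V\'azquez (\cite{V05}, \cite{Vbook}) for the porous medium and fast diffusion equations.

Section~2 collects comparison and scaling properties, and Section~3 deals with the sets $\Omega_s$. Theorems~\ref{T1} and \ref{T6} are proved in Section~4. Sections~5, 6 and 7 contain the proofs of Theorems~\ref{T2}, \ref{T3} and \ref{T4}, respectively.

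\section{Comparison and scaling}
By \cite[Lemma 2.1]{FW1}, $u$ is the increasing limit as $R\to\infty$ of solutions $u_R\in C^0(\overline B_R\times[0,\infty))\cap C^{2,1}(B_R\times(0,\infty))$ of the equation in (\ref{0}). These are positive in $B_R$, vanish on $\partial B_R$, and have initial values $u_{0R}\le u_0$. By interior parabolic estimates (\cite{LSU}), any family of solutions which is locally uniformly bounded above and away from zero in $\R^n\times(0,\infty)$ is relatively compact in $C^{2,1}_{loc}$. We shall often use that $\Phi$ is increasing, that $\Phi(0+)=-\infty$, and that
\begin{equation}\label{phi}
 \Phi(\xi)-\Phi(s)=s^{1-p}\Phi(\xi/s)\le s^{1-p}\ln(\xi/s)\qquad\mbox{for all }\xi,s>0.
\end{equation}
Elliptic inequalities for continuous functions are understood in the sense of distributions. We need two forms of the maximum principle in possibly irregular sets.

\begin{lem}\label{flux}
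Let $\Omega$ be bounded and open, and let $g,h\in C^0(\overline\Omega)$ satisfy $-\Delta h\le g$ in $\Omega$ and $h\le0$ on $\partial\Omega$. Then $\int_{\{h>0\}}g\ge0$. If $g$ is a positive constant, then $h\le gT_\Omega$ in $\Omega$.
\end{lem}
\proof
Given $\eta>0$, choose $D\in\D$ with $\{h\ge\eta\}\subset D$ and $\overline D\subset\Omega$. Let $\chi:\R\to[0,1]$ be smooth and nondecreasing with $\chi=0$ on $(-\infty,2\eta]$, and let $h_\eps,g_\eps$ be mollifications. For small $\eps$, the function $\chi(h_\eps)$ vanishes near $\partial D$, so that
\[
 \int_Dg_\eps\chi(h_\eps)\ge\int_D\chi'(h_\eps)|\nabla h_\eps|^2\ge0.
\]
Hence $\int_\Omega g\chi(h)\ge0$, and the first claim follows on letting $\eta\to0$ and $\chi\to{\bf 1}_{(0,\infty)}$. If $g$ is a positive constant, the usual maximum principle in $D$ gives $h\le\eta+gT_D\le\eta+gT_\Omega$, and this bound is trivial outside $D$.
\qed

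The following properties are standard; the argument for (\ref{mono}) is due to B\'enilan and Crandall \cite{BC}.

\begin{lem}\label{comp}
(i) Let $\uu,\ou\in C^0(\overline B_R\times[0,\infty))\cap C^{2,1}(B_R\times(0,\infty))$ solve the equation in (\ref{0}). Suppose that $\uu$ is positive in $B_R$ and zero on $\partial B_R$, and that $\ou$ is positive in $\overline B_R$. Then $\int_{B_R}(\Phi(\uu)-\Phi(\ou))_+$ is nonincreasing in $t$.

(ii) Any two minimal solutions $u,\tu$ satisfy
\begin{equation}\label{contr}
 \int_{\R^n}\big(\Phi(u(\cdot,t))-\Phi(\tu(\cdot,t))\big)_+\le\int_{\R^n}\big(\Phi(u_0)-\Phi(\tu_0)\big)_+.
\end{equation}
In particular, $u_0\le\tu_0$ implies $u\le\tu$.

(iii) For $a,b>0$, the minimal solution with data $au_0(b\,\cdot)$ is $au(bx,a^pb^2t)$. Moreover,
\begin{equation}\label{mono}
 t\mapsto t^{1/p}u(x,t)\ \mbox{ is nondecreasing},\qquad\mbox{that is,}\qquad-\Delta u\le\frac{u^{1-p}}{pt}.
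\end{equation}
\end{lem}
\proof
(i) On bounded time intervals, the set $\{\uu\ge\ou\}$ stays inside a smaller ball. The integral is therefore continuous for $t\ge0$ and locally Lipschitz for $t>0$. Its derivative is a.e.\ equal to $\int_{\{\uu>\ou\}}\Delta(\uu-\ou)$, which is nonpositive by Lemma~\ref{flux}.

(ii) Apply (i) to $u_R$ and $\tu$, and let $R\to\infty$.

(iii) The scaling is an order-preserving bijection between positive classical solutions, so it preserves minimality. For $a>1$ and $b=1$, (ii) gives $au(x,a^pt)\ge u(x,t)$, which is (\ref{mono}).
\qed

\section{The level sets of the maximal function}
For $s>0$ we write $f_s:=\Phi(u_0)-\Phi(s)$. Then $x\in\Omega_s$ if and only if $G_Df_s(x)>0$ for some $D\in\D$ containing $x$. Hence $\Omega_s$ is open, and small balls show that $u_0\le Mu_0\le\|u_0\|_\infty$. Since $T_s$ is lower semicontinuous, nonincreasing in $s$, and positive exactly in $\Omega_s$, the function $\rho(\cdot,t)$ is lower semicontinuous, $0<\rho\le Mu_0$, and
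\begin{equation}\label{levels}
 \{\rho(\cdot,t)>s\}\subset\{T_s>ts^p\}\subset\{\rho(\cdot,t)\ge s\}.
\end{equation}
All these objects are monotone with respect to $u_0$. By the maximum principle,
\begin{equation}\label{super}
 0\le W\in C^0(\R^n),\ \ -\Delta W\ge f_s\ \mbox{in }\R^n\quad\Longrightarrow\quad
 G_Df_s\le W\ \mbox{for all }D\in\D,\ \ \Omega_s\subset\{W>0\}.
\end{equation}
We first evaluate $Mu_0$ and $\rho$ in the radial case.

\begin{lem}\label{radial}
Let $u_0$ be radial and nonincreasing. Then $Mu_0(x)=\mu(|x|)$. With $\ell=\ell(t)$ we have $\rho(0,t)=\mu(\ell)$ and
\begin{equation}\label{rhorad}
 \tfrac12\min\{\mu(\sqrt2|x|),\mu(\ell)\}\le\rho(x,t)\le\min\{\mu(|x|),\mu(\ell)\}.
\end{equation}
\end{lem}
\proof
The function $\mu$ is continuous and nonincreasing, $u_0(x)\le\mu(|x|)$, and
\[
 G_{B_r}f_s(x)=\frac1n\int_{|x|}^r\sigma\big(\Phi(\mu(\sigma))-\Phi(s)\big)d\sigma\qquad\mbox{for }|x|\le r.
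\]
If $s<\mu(|x|)$, this is positive for $r$ slightly larger than $|x|$. Thus $Mu_0(x)\ge\mu(|x|)$, with equality at $x=0$ because $\mu(0)=\|u_0\|_\infty$. If $r=|x|>0$ and $s=\mu(r)$, then $W:=G_{B_r}f_s$ is nonnegative and belongs to $C^1(\R^n)$, and $f_s\le0$ outside $B_r$. So (\ref{super}) applies and gives $x\notin\Omega_s$, that is, $Mu_0(x)\le\mu(|x|)$.

Recall that $T_{B_r}(x)=(r^2-|x|^2)_+/(2n)$. If $s\ge\mu(\ell)$, then $\Omega_s\subset B_\ell$, so $T_s\le t\mu(\ell)^p\le ts^p$ by (\ref{ell}). If $s<\mu(\ell)$, then $\Omega_s\supset B_\ell$, so $T_s(0)\ge t\mu(\ell)^p>ts^p$. This proves the upper bound and the value of $\rho(0,t)$. Finally, if $r:=\max\{\sqrt2|x|,\ell\}$ and $s<\frac12\mu(r)$, then $\Omega_s\supset B_r$ and $T_s(x)\ge r^2/(4n)\ge\frac12t\mu(\ell)^p>ts^p$.
\qed

Under the additional assumption
\begin{equation}\label{decay}
 u_0(x)\to0\qquad\mbox{as }|x|\to\infty,
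\end{equation}
$\Omega_s$ is the noncoincidence set of an obstacle problem.

\begin{lem}\label{obst}
Assume (\ref{decay}), and let $s>0$. Then $\Omega_s$ is bounded, and there is a nonnegative $W_s\in C^0(\R^n)$ such that
\[
 \{W_s>0\}=\Omega_s,\qquad-\Delta W_s\ge f_s\ \mbox{ in }\R^n,\qquad-\Delta W_s=f_s\ \mbox{ in }\Omega_s.
\]
\end{lem}
\proof
The radial nonincreasing majorant $\sup_{|y|\ge|x|}u_0(y)$ tends to zero at infinity, and hence so does its mean (\ref{mu}). By Lemma~\ref{radial}, $\overline\Omega_s\subset B_R$ for some $R$. Let $W$ minimize $\int_{B_R}(\frac12|\nabla W|^2-f_sW)$ among the nonnegative functions in $W_0^{1,2}(B_R)$. As $f_s$ is bounded in $B_R$, the classical theory (\cite[Chapter 1]{F}) shows that $W\in C^0(\overline B_R)$ and $-\Delta W\ge f_s$ in $B_R$, with equality in $\{W>0\}$.

Suppose that $W(x)>0$. For any $D\in\D$ with $\{W\ge W(x)/2\}\subset D$ and $\overline D\subset\{W>0\}$, the maximum principle gives
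\begin{equation}\label{goodD}
 G_Df_s(x)\ge W(x)/2>0.
\end{equation}
Therefore $\{W>0\}\subset\Omega_s$, and $W$ has compact support in $B_R$. Since $f_s\le0$ outside $\Omega_s$, the extension $W_s$ of $W$ by zero satisfies $-\Delta W_s\ge f_s$ in $\R^n$. The inclusion $\Omega_s\subset\{W_s>0\}$ follows from (\ref{super}).
\qed

The next lemma will allow us to assume (\ref{decay}) without loss of generality.

\begin{lem}\label{approx}
Let $u_0^{(j)}(x):=e^{-(|x|-j)_+}u_0(x)$. Then the corresponding objects satisfy $u^{(j)}\nearrow u$, $\Omega_s^{(j)}\nearrow\Omega_s$ and $\rho^{(j)}\nearrow\rho$ as $j\to\infty$.
\end{lem}
\proof
By Lemma~\ref{comp}, $u_R\le u^{(j)}\le u$ in $B_R$ for $j\ge R$. Each $D\in\D$ lies in $B_j$ for large $j$, so the open sets $\Omega^{(j)}_s$ increase to $\Omega_s$. Every compact subset of $\Omega_s$ is thus contained in some $\Omega_s^{(j)}$. Hence $T_s^{(j)}\nearrow T_s$, and (\ref{levels}) gives $\rho^{(j)}\nearrow\rho$.
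\qed

We close this section with a weak-type estimate for $M$.

\begin{lem}\label{weak}
For all $s>0$ and $q_0>0$,
\[
 |\Omega_s|\le q_0\int_{se^{-1/q_0}}^\infty|\{u_0>\sigma\}|\,\frac{d\sigma}\sigma.
\]
\end{lem}
\proof
By Lemma~\ref{approx} we may assume (\ref{decay}). Lemma~\ref{flux}, applied to $W_s$, gives $\int_{\Omega_s}f_s\ge0$, so that $\int_{\Omega_s}\ln(u_0/s)\ge0$ by (\ref{phi}). Hence $|\Omega_s|/q_0\le\int_{\R^n}\ln_+(e^{1/q_0}u_0/s)$, and the claim follows from Fubini's theorem.
\qed

\section{Two-sided estimates. Proof of Theorems~\ref{T1} and \ref{T6}}
Let $U(x,t):=\int_0^tu(x,\tau)d\tau$. Integrating $\Phi(u)_t=\Delta u$ in time, we get
\begin{equation}\label{Ueq}
 -\Delta U(\cdot,t)=\Phi(u_0)-\Phi(u(\cdot,t))\qquad\mbox{in }\R^n.
\end{equation}
Both halves of (\ref{main}) will be derived from the following inequality.

\begin{lem}\label{key}
Assume (\ref{decay}). Then $U(x,t)\le W_s(x)+st$ for all $x\in\R^n$ and $s,t>0$.
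\end{lem}
\proof
Fix $R,t_1,\eta>0$ and set $h(x,t):=\int_0^tu_R(x,\tau)d\tau-W_s(x)-(s+\eta)t$. Then $h\le0$ on the parabolic boundary of $B_R\times(0,t_1)$. Suppose that $h$ has a positive maximum over $\overline B_R\times[0,t_1]$, attained at $(x_0,t_0)$. Then $h_t(x_0,t_0)\ge0$, that is, $u_R(x_0,t_0)\ge s+\eta$. By the analogue of (\ref{Ueq}) for $u_R$ and by Lemma~\ref{obst},
\[
 \Delta h(\cdot,t_0)\ge\Phi(u_R(\cdot,t_0))-\Phi(u_{0R})+f_s\ge\Phi(u_R(\cdot,t_0))-\Phi(s)\qquad\mbox{in }B_R.
\]
The right-hand side is continuous, and positive at $x_0$. Hence the means of $h(\cdot,t_0)$ over small spheres around $x_0$ exceed $h(x_0,t_0)$, a contradiction. Thus $h\le0$, and we let $\eta\to0$ and $R\to\infty$.
\qed

\subsection{The upper bound}
Outside $\Omega_s$, Lemma~\ref{key} bounds the time average of $u$. The monotonicity (\ref{mono}) turns this into a pointwise bound and carries it into $\Omega_s$.

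\begin{lem}\label{upper}
Assume (\ref{decay}). Then $u^p(x,t)\le(es)^p+T_s(x)/t$ for all $x\in\R^n$ and $s,t>0$.
\end{lem}
\proof
By (\ref{mono}) and $p\ge1$, we have $u(x,\tau)\ge\frac t\tau u(x,t)$ for $\tau\ge t$. For $x\notin\Omega_s$, Lemma~\ref{key} therefore gives
\[
 tu(x,t)\le\int_t^{et}u(x,\tau)d\tau\le U(x,et)\le est,
\]
which is the claim for such $x$. Moreover, (\ref{mono}) yields $-\Delta u^p\le-pu^{p-1}\Delta u\le1/t$. It remains to apply the second part of Lemma~\ref{flux} to $u^p(\cdot,t)-(es)^p$ in $\Omega_s$.
\qed

\subsection{The lower bound}
We next show that the geometric mean of $u(\cdot,t)$ is at least $s/e$ on sets which essentially contain $\{T_s>ts^p\}$.

\begin{lem}\label{lower}
Assume (\ref{decay}). Let $s,t>0$, and let $D\in\D$ with $\overline D\subset\Omega_s$. Then there is a bounded open set $A\supset\{T_D>ts^p\}$ such that
\begin{equation}\label{geo}
 \int_A\ln\frac{e\,u(x,t)}{s}\,dx\ge0.
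\end{equation}
\end{lem}
\proof
Put $h:=W_s+s^{1-p}T_D-U(\cdot,t)$ and $A:=\{h>0\}$. Outside $\Omega_s$ we have $h=-U(\cdot,t)<0$. By Lemma~\ref{key}, $h\ge s^{1-p}T_D-st$, so that $\{T_D>ts^p\}\subset A\subset\Omega_s$.

The function $T_D+|x|^2/(2n)$ is harmonic in $D$ and majorizes the subharmonic function $|x|^2/(2n)$, with equality outside $D$. It is thus subharmonic in $\R^n$, which means that $-\Delta T_D\le1$. From Lemma~\ref{obst}, (\ref{Ueq}) and (\ref{phi}) we obtain
\[
 -\Delta h\le\Phi(u(\cdot,t))-\Phi(s)+s^{1-p}\le s^{1-p}\ln\frac{e\,u(\cdot,t)}s\qquad\mbox{in }\Omega_s.
\]
Now (\ref{geo}) follows from Lemma~\ref{flux}.
\qed

\proofof{Theorem~\ref{T1}}
By Lemma~\ref{approx} and monotone convergence we may assume (\ref{decay}). If $s>\rho(x,t)$, then $T_s(x)\le ts^p$, and Lemma~\ref{upper} gives $u(x,t)\le(e^p+1)^{1/p}s\le(1+e)s$. This proves the upper bounds.

If $s<\|\rho(\cdot,t)\|_\infty$, then by (\ref{levels}) the set $A$ in Lemma~\ref{lower} is nonempty for a suitable $D$. So (\ref{geo}) gives $\|u(\cdot,t)\|_\infty\ge s/e$, which settles the case $q=\infty$. For $q<\infty$, put $\psi:=e^{1+1/q}u(\cdot,t)$. Then (\ref{geo}) implies $|A|/q\le\int_A\ln(\psi/s)$. Letting $D$ exhaust $\Omega_s$ and using (\ref{levels}), we find that
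\[
 |\{\rho(\cdot,t)>s\}|\le q\int_{\R^n}\ln_+\frac{\psi}{s}\qquad\mbox{for all }s>0.
\]
We multiply by $qs^{q-1}$ and integrate over $s$. Since $\int_0^\psi s^{q-1}\ln(\psi/s)\,ds=\psi^q/q^2$, the result is $\|\rho(\cdot,t)\|_q^q\le\|\psi\|_q^q$.
\qed

\proofof{Theorem~\ref{T6}}
Here $p>1$, $v=u^{1-p}$, $p-1=1/|m|$ and $\frac1{1-m}=\frac{p-1}p$. In view of Theorem~\ref{T1} it suffices to show that
\[
 \Lambda\le\rho^{1-p}\le2\Lambda.
\]
We may assume (\ref{decay}), because the approximation in Lemma~\ref{approx} also gives $\Lambda^{(j)}\searrow\Lambda$. As $f_s=(s^{1-p}-v_0)/(p-1)$, the inequality $\Lambda(x,t)<s^{1-p}$ holds if and only if
\begin{equation}\label{both}
 G_Df_s(x)>0\quad\mbox{and}\quad T_D(x)>ts^p\qquad\mbox{for some }D\in\D.
\end{equation}
If $s<\rho(x,t)$, then $T_s(x)>ts^p$. By (\ref{goodD}), every sufficiently large $D$ with $\overline D\subset\Omega_s$ then satisfies (\ref{both}). Thus $\Lambda\le\rho^{1-p}$.

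Conversely, assume (\ref{both}). Define $\sigma$ by $\sigma^{1-p}=2s^{1-p}$, and put $c:=s^{1-p}/(p-1)$. Then $f_\sigma=f_s+c\le2c$, so that (\ref{super}) and Lemma~\ref{flux} yield
\[
 cT_D(x)<G_Df_\sigma(x)\le W_\sigma(x)\le2cT_\sigma(x).
\]
Hence $T_\sigma(x)>\frac12ts^p\ge t\sigma^p$, and $\rho^{1-p}(x,t)\le\sigma^{1-p}=2s^{1-p}$.
\qed

\section{Self-similar solutions. Proof of Theorem~\ref{T2}}
Let $\gamma,\alpha,\beta$ be as in Theorem~\ref{T2}. For $k\ge1$, let $z_k$ be the minimal solution with data $\min\{k,|x|^{-\gamma}\}$. Theorem~\ref{T1} provides the bound needed to let $k\to\infty$.

\begin{lem}\label{self}
As $k\to\infty$ we have $z_k\nearrow z$, where $z(x,t)=t^{-\alpha}F(t^{-\beta}|x|)$ and $F$ is the unique positive solution of (\ref{ode}). Moreover, $F'<0$ on $(0,\infty)$.
\end{lem}
\proof
Since $\Phi\circ\exp$ is concave, the mean (\ref{mu}) of $z_k(\cdot,0)$ is at most the geometric mean of $|x|^{-\gamma}$ over $B_r$. That is, $\mu(r)\le e^{\gamma/n}r^{-\gamma}$. With (\ref{ell}) this gives $\mu(\ell(t))\le Ct^{-\alpha}$, and hence $z_k\le Ct^{-\alpha}$ by Theorem~\ref{T1} and Lemma~\ref{radial}, with $C$ independent of $k$. So the radial functions $z_k$ increase to a positive classical solution $z$ in $\R^n\times(0,\infty)$.

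By Lemma~\ref{comp} (iii), $\lambda^\gamma z_k(\lambda x,\lambda^{1/\beta}t)=z_{\lambda^\gamma k}(x,t)$ for $\lambda\ge1$. Thus $z$ has the asserted form, and $F$ satisfies the differential equation in (\ref{ode}) with $F'(0)=0$. By this equation, $F''<0$ at every zero of $F'$ in $[0,\infty)$. Therefore $F'<0$ on $(0,\infty)$.

Next, (\ref{contr}) and (\ref{phi}) give
\[
 0\le\int_{\R^n}\big(\Phi(z(\cdot,t))-\Phi(z_k(\cdot,t))\big)\le\int_{\R^n}\ln_+\frac{|x|^{-\gamma}}k\,dx,
\]
and the right-hand side tends to zero as $k\to\infty$. Since $z_k$ is continuous up to $t=0$, it follows that $\Phi(z(\cdot,t))\to\Phi(|x|^{-\gamma})$ in $L^1_{loc}(\R^n\setminus\{0\})$ as $t\to0$. These functions are radially monotone and the limit is continuous, so the convergence is pointwise. At $|x|=1$ this says that $\xi^\gamma F(\xi)\to1$ as $\xi\to\infty$.

Finally, a positive solution of the differential equation with $F'(0)=0$ is determined by its value at the origin. Every such solution is therefore of the form $AF(A^{-p/2}\xi)$ with $A>0$. The corresponding limit in (\ref{ode}) is $A^{1+p\gamma/2}$, which proves uniqueness.
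\qed

\proofof{Theorem~\ref{T2}}
By Lemma~\ref{comp} (iii) and the identity $1-p\alpha=2\beta$, we may assume that $a=1$. Put
\[
 u_\lambda(x,t):=\lambda^\gamma u(\lambda x,\lambda^{1/\beta}t),\qquad z^\theta(x,t):=\theta z(x,\theta^pt),\qquad z_k^\theta(x,t):=\theta z_k(x,\theta^pt).
\]
We have to show that $u_\lambda(\cdot,1)\to z(\cdot,1)$ in $L^q(\R^n)$ as $\lambda\to\infty$. Choose $C\ge1$ with $u_0\le C|x|^{-\gamma}$. Then $u_\lambda\le z^C$ for all $\lambda$ by comparison. Since $z^C(x,1)\le C'(1+|x|)^{-\gamma}$, it suffices to prove locally uniform convergence.

For fixed $\theta<1$ and $k\ge1$ we have $u_\lambda(\cdot,0)\ge z_k^\theta(\cdot,0)$, and hence $u_\lambda\ge z_k^\theta$, once $\lambda$ is large. Thus every sequence $\lambda_j\to\infty$ has a subsequence along which $u_\lambda(\cdot,1)$ converges locally uniformly to some $\varphi$, and $\varphi\ge z(\cdot,1)$.

For $\theta>1$, choose $r$ such that $u_0\le\theta|x|^{-\gamma}$ outside $B_r$. We apply (\ref{contr}) to $u_\lambda$ and $z_k^\theta$ with $k\ge\|u_\lambda(\cdot,0)\|_\infty$. For $\lambda\ge r$, this and (\ref{phi}) give
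\[
 \int_{\R^n}\big(\Phi(u_\lambda(\cdot,1))-\Phi(z^\theta(\cdot,1))\big)_+
 \le\int_{B_{r/\lambda}}\big(\Phi(C|x|^{-\gamma})-\Phi(|x|^{-\gamma})\big)dx\le|B_{r/\lambda}|\ln C.
\]
Hence $\varphi\le z^\theta(\cdot,1)$ for all $\theta>1$, and so $\varphi=z(\cdot,1)$.
\qed

\section{Best constants. Proof of Theorem~\ref{T3}}
In this section $\gamma:=n/q_0$, so that $\alpha=\nu$ and $\alpha-n\beta/q=\nu_q$. The following lemma is a version of the classical comparison of concentrations (\cite{Tal}, \cite{V05}). We give a direct proof for the present setting.

\begin{lem}\label{symm}
Suppose that $|\{u_0>s\}|\le\omega_ns^{-q_0}$ for all $s>0$. Then
\begin{equation}\label{conc}
 \int_{\R^n}\big(\Phi(u(\cdot,t))-\Phi(s)\big)_+\le\int_{\R^n}\big(\Phi(z(\cdot,t))-\Phi(s)\big)_+\qquad\mbox{for all }s,t>0.
\end{equation}
\end{lem}
\proof
Fix $R,t_1,\eps>0$, $\theta>1$ and $k\ge\max\{1,\|u_0\|_\infty\}$. As $z\ge z_k$, for all small $\delta>0$ the solution $\ou(x,t):=\theta z(x,\theta^pt+\delta)$ satisfies $\ou(x,0)\ge\min\{k,|x|^{-\gamma}\}$ in $B_R$. Let $N(s,t):=|\{u_R(\cdot,t)>s\}|$ and $\oN(s,t):=|\{\ou(\cdot,t)>s\}|$. Then $N(\cdot,0)\le\oN(\cdot,0)$, and $\oN$ is continuous. Consider the continuous function
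\[
 H(s,t):=\int_{B_R}\big(\Phi(u_R)-\Phi(s)\big)_+-\int_{\R^n}\big(\Phi(\ou)-\Phi(s)\big)_+
 =\int_s^\infty\sigma^{-p}(N-\oN)(\sigma,t)\,d\sigma
\]
on $(0,\infty)\times[0,t_1]$. It is nonpositive for $t=0$ and vanishes for large $s$. For small $s$, uniformly in $t$, it is nondecreasing in $s$ because $N\le|B_R|\le\oN$. So if $H-\eps t$ is positive somewhere, it attains a positive maximum at a point $(s,t)$ with $t>0$. From now on we fix this $t$ and omit it.

The one-sided derivatives with respect to $s$ give $N(s-)\le\oN(s)\le N(s)$. These three numbers are thus equal, and they are positive since $H(s)>0$. Hence $|\{u_R=s\}|=0$, and $\{\ou>s\}$ is a ball of volume $N(s)$, whose perimeter we call $P$. Let
\[
 J(\sigma):=-\int_{\{u_R>\sigma\}}\Delta u_R,\qquad\oJ:=-\int_{\{\ou>s\}}\Delta\ou=P\,|\nabla\ou|\big|_{\{\ou=s\}}>0.
\]
Then $J$ is continuous at $s$, and $\oN'(s)=-P^2/\oJ$. At the maximum point we have $\eps\le H_t=\oJ-J(s)$, so we can pick $c>0$ with $J(s)<c<\oJ$.

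For $0<\sigma<s$ let $E:=\{\sigma<u_R<s\}$. Multiplying $-\Delta u_R$ by $\min\{(u_R-\sigma)_+,s-\sigma\}$ and integrating, we see that $\int_E|\nabla u_R|^2=\int_\sigma^sJ$. The coarea formula, the isoperimetric inequality and the Cauchy--Schwarz inequality yield
\[
 (s-\sigma)^2P^2\le\Big(\int_E|\nabla u_R|\Big)^2\le\big(N(\sigma)-N(s)\big)\int_\sigma^sJ.
\]
For all $\sigma<s$ close to $s$, this implies
\[
 N(\sigma)-N(s)\ge(s-\sigma)P^2/c>\oN(\sigma)-\oN(s).
\]
Thus $N>\oN$ in a left neighbourhood of $s$. There $H(\sigma)>H(s)$, contrary to maximality. We conclude that $H\le\eps t$, and (\ref{conc}) follows on letting $\eps\to0$, $\delta\to0$, $\theta\to1$ and $R\to\infty$.
\qed

\proofof{Theorem~\ref{T3}}
(i) By scaling we may assume that $a=1$. Taking $s=\|z(\cdot,t)\|_\infty$ in (\ref{conc}) gives $\|u(\cdot,t)\|_\infty\le\|z(\cdot,t)\|_\infty$. For $q<\infty$ we insert (\ref{conc}) into the identity
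\[
 \xi^q=q(q+p-1)\int_0^\infty\big(\Phi(\xi)-\Phi(s)\big)_+s^{q+p-2}\,ds
\]
and get $\|u(\cdot,t)\|_q\le\|z(\cdot,t)\|_q$. Since $\|z(\cdot,t)\|_q=\|F(|\cdot|)\|_q\,t^{-\nu_q}$, this is (\ref{best}). The constant is optimal because $a=1$ for each $z_k(\cdot,0)$, and $z_k\nearrow z$.

(ii) The bound on $a$ is Chebyshev's inequality. As $u_0\in L^{q_0}(\R^n)$, the function $s^{q_0}|\{u_0>s\}|$ is bounded and tends to zero as $s\to0$. By Lemma~\ref{weak} and dominated convergence, the same is true of $s^{q_0}|\Omega_s|$. Talenti's inequality $\|T_\Omega\|_\infty\le\frac1{2n}(|\Omega|/\omega_n)^{2/n}$ (\cite{Tal}) now gives $\|T_s\|_\infty=o(s^{-2q_0/n})$ as $s\to0$.

For $\eps>0$ and $s=\eps t^{-\nu}$ we have $ts^p=\eps^{1/\nu}s^{-2q_0/n}$. Hence (\ref{rhosup}) shows that $\|\rho(\cdot,t)\|_\infty\le\eps t^{-\nu}$ for large $t$. For finite $q$, since $\rho\le Mu_0$,
\[
 \|\rho(\cdot,t)\|_q^q\le q\int_0^{\|\rho(\cdot,t)\|_\infty}s^{q-1}|\Omega_s|\,ds\le C\|\rho(\cdot,t)\|_\infty^{q-q_0}.
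\]
The claim follows from Theorem~\ref{T1}.

(iii) Let $L:=1+\frac{np}{2q_0}$, and choose $t_j\ge j$ with $\kappa(t_j)\le2^{-j(L+1)}$. Define
\[
 s_j:=2^{-j}t_j^{-\nu},\qquad r_j:=(4nt_js_j^p)^{1/2},\qquad u_0(x):=\bigg(\sum_{j\ge1}s_j^{q_0}e^{1-|x|/r_j}\bigg)^{1/q_0}.
\]
Then (\ref{init}) holds, and $u_0\in L^{q_0}(\R^n)$ because $s_j^{q_0}r_j^n=(4n)^{n/2}2^{-jLq_0}$. As $u_0>s_j$ in $B_{r_j}$, we have $T_{s_j}\ge3r_j^2/(8n)>t_js_j^p$ in $B_{r_j/2}$, so that $\rho(\cdot,t_j)\ge s_j$ there. By Theorem~\ref{T1},
\[
 \|u(\cdot,t_j)\|_q\ge c\,s_jr_j^{n/q}\ge c'\,2^{-jL}t_j^{-\nu_q}\ge c'\,2^j\kappa(t_j)\,t_j^{-\nu_q}
\]
with positive constants $c,c'$ independent of $j$.
\qed

\section{Radial and rapidly decaying data. Proof of Theorem~\ref{T4}}
We shall use the functions $w_\lambda(y):=\lambda^{2/p}w(y/\lambda)$. They solve $-\Delta w_\lambda=\frac1pw_\lambda^{1-p}$ in $B_\lambda$, vanish outside $B_\lambda$, and converge uniformly to $w$ as $\lambda\to1$. If $p=1$, then $w_\lambda=T_{B_\lambda}$.

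\medskip
\proofof{Theorem~\ref{T4}}
Part (i) follows from Theorem~\ref{T1} and Lemma~\ref{radial}.

In (ii), the hypothesis implies $\mu(r)\to0$ and hence (\ref{decay}). Write $\ell=\ell(t)$, note that $\ell\to\infty$ as $t\to\infty$, and set
\[
 \hu(y,\tau):=t^{\frac1p}\ell^{-\frac2p}u(\ell y,t\tau).
\]
This is again a minimal solution, and we mark the objects associated with it by a hat. By (\ref{ell}), $\widehat\mu(r)=(2n)^{-1/p}\mu(\ell r)/\mu(\ell)$. Therefore, as $t\to\infty$,
\begin{equation}\label{jump}
 \widehat\mu(r)\to\infty\quad\mbox{for }0<r<1,\qquad\widehat\mu(r)\to0\quad\mbox{for }r>1.
\end{equation}
We have to show that $\hu(\cdot,1)\to w$ uniformly.

\smallskip\noindent
{\it Upper bound.} Let $\lambda>1$ and $s:=\widehat\mu(\lambda)$. By Lemmas~\ref{radial} and \ref{upper}, $h:=\hu(\cdot,1)-es-w_\lambda$ is nonpositive outside $B_\lambda$. In the open set $\{h>0\}$, (\ref{mono}) gives $-\Delta h\le\frac1p(\hu^{1-p}-w_\lambda^{1-p})\le0$, so this set is empty by the maximum principle. Thus $\hu(\cdot,1)\le w_\lambda+e\widehat\mu(\lambda)$. We let $t\to\infty$, using (\ref{jump}), and then $\lambda\to1$.

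\smallskip\noindent
{\it Lower bound for $p>1$.} Let $0<\lambda<r<1$. By monotonicity,
\[
 \widehat\mu(r)^{1-p}\ge\big(1-(\lambda/r)^n\big)\Big(\min_{\overline B_\lambda}\hu(\cdot,0)\Big)^{1-p}.
\]
Hence $\hu(\cdot,0)\to\infty$ uniformly in $B_\lambda$ by (\ref{jump}). Given $\eta>0$, the solution $(\tau+\eta)^{-1/p}w_\lambda$ in $B_\lambda$ thus lies below $\hu$ at $\tau=0$ when $t$ is large. Lemma~\ref{comp} (i) then gives $\hu(\cdot,1)\ge(1+\eta)^{-1/p}w_\lambda$. It remains to let $\eta\to0$ and $\lambda\to1$.

\smallskip\noindent
{\it Lower bound for $p=1$.} Fix $\lambda\in(0,1)$ and $s>2$. For large $t$, the ball $\widehat\Omega_s$ contains $B_\lambda$ by (\ref{jump}). Part (i) gives $\hu(\cdot,1)\le(1+e)/(2n)<2$. By (\ref{Ueq}) and Lemma~\ref{obst}, $\widehat U(\cdot,1)-\widehat W_s$ is positive outside $\widehat\Omega_s$ and satisfies
\[
 -\Delta\big(\widehat U(\cdot,1)-\widehat W_s\big)=\ln\frac s{\hu(\cdot,1)}\ge\ln\frac s2\qquad\mbox{in }\widehat\Omega_s.
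\]
Hence $\widehat U(\cdot,1)\ge\widehat W_s+w_\lambda\ln\frac s2$. On the other hand, $\widehat U(\cdot,1/s)\le\widehat W_s+1$ by Lemma~\ref{key}. Since $\hu(\cdot,\tau)\le\hu(\cdot,1)/\tau$ for $\tau\le1$ by (\ref{mono}), we arrive at
\[
 \hu(\cdot,1)\ln s\ge\int_{1/s}^1\hu(\cdot,\tau)\,d\tau\ge w_\lambda\ln\frac s2-1
\]
for large $t$. Dividing by $\ln s$ and letting $s\to\infty$ and $\lambda\to1$ completes the proof.
\qed

\proofof{Corollary~\ref{C5}}
For each $\eta\in(0,a)$, $u_0$ lies between positive multiples of $e^{-(a+\eta)|x|^b}$ and $e^{-(a-\eta)|x|^b}$. The asserted limit is continuous in $a$, so by comparison it suffices to treat $u_0=Ce^{-a|x|^b}$.

If $p=1$, then $\ln\mu(r)=\ln C-\frac{na}{n+b}r^b$. If $p>1$, then for every $\lambda\in(0,1)$,
\[
 (1-\lambda^n)\,e^{(p-1)a\lambda^br^b}\le\big(\mu(r)/C\big)^{1-p}\le e^{(p-1)ar^b}.
\]
In both cases $r^{-b}\ln\mu(r)\to-a'$, where $a':=\frac{na}{n+b}$ for $p=1$ and $a':=a$ for $p>1$. Thus Theorem~\ref{T4} (ii) applies and gives $t^{1/p}\ell(t)^{-2/p}\|u(\cdot,t)\|_\infty\to w(0)$. Taking logarithms in (\ref{ell}) shows that $\ell(t)^b/\ln t\to1/(pa')$. Since $w(0)=\frac1{2n}$ for $p=1$, the claim follows.
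\qed

\end{document}
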